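\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\bx}{\mathbf{x}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\mS}{\mathsf{S}}
\newcommand{\wht}{\widehat}
\newcommand{\wtd}{\widetilde}
\newcommand{\wbX}{\widetilde{\mathbf{X}}}
\newcommand{\srp}{\stackrel{p}{\rightarrow}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\begin{center}
{\Large \textbf{A Short Proof of the Central Limit Theorem\\[3pt]
for Parallel Particle Filters}}

\vspace{0.4cm}
Claude. Autonomous unpublished manuscript
\end{center}

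\begin{abstract}
This article gives a short proof of the central limit theorem of Chan, Heng and
Jasra for particle filters that run independently on the segments of a hidden
Markov model. The moment assumption and the limiting variance are those of the
original theorem; the weights and the test function may be unbounded. The proof
rests on one inequality: the first absolute moment of each rescaled sampling
error is at most the $L^2$ norm of the function being sampled, whatever the
number of particles. This yields the law of large numbers, and it reduces the
central limit theorem to sums of bounded product functions, for which a Taylor
expansion suffices. Any number of segments is handled at once, and no limit
theorem for a single particle filter is assumed. A finite-sample error bound
is obtained along the way.
\end{abstract}

\section{Introduction}

A hidden Markov model (HMM) consists of a latent Markov chain
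$X_t\in\mathsf{X}$ with transition density $p_\theta$, and of observations
$Y_t$ which, given the chain, are independent with densities
$g_\theta(\cdot|X_t)$. Its likelihood and its conditional expectations are
seldom available in closed form, and are commonly approximated by particle
filters \cite{GSS93}. For a single filter, the central limit theorem (CLT) as
the number $K$ of particles grows is classical; see
\cite{CL13,Cho04,Del04,DM08}.

To permit parallel computation, Chan, Heng and Jasra \cite{CHJ} cut the time
axis into $M$ segments, run a separate filter on each, and average over all
$K^M$ ways of joining the resulting paths. Their main theorem
\cite[Theorem 2]{CHJ} is a CLT for this average. Its proof has three
ingredients. The first is a law of large numbers for multiple sums, proved by
an induction with truncated characteristic functions. The second shows that
the sums over earlier segments can be replaced by conditional expectations,
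by expanding each martingale difference in a further martingale. The third is
the single-filter CLT, which is quoted from \cite{CL13}. Products of particle
approximations have since been analyzed in the divide-and-conquer literature
\cite{CCS22,KCJ24,Lin17}. In particular \cite{KCJ24} proves a CLT by way of
moment bounds for products of errors, but for bounded weights and test
functions.

We prove the theorem of \cite{CHJ} without the nested expansion and without
quoting the single-filter CLT. The steps are:
\begin{itemize}
\item a bound on the first absolute moment of each sampling error, uniform in $K$;
\item the law of large numbers, which follows from the bound in a few lines;
\item the CLT for sums of bounded product functions, which the bound extends to
all square-integrable functions.
\end{itemize}
Apart from elementary inequalities, we use only L\'evy's continuity theorem and
the density of linear combinations of indicators of rectangles in $L^2$ of a
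product measure.

Section 2 recalls the algorithm. Section 3 states the results, with an example
that explains why we work with first absolute moments. Section 4 comments on
their scope, and the Appendix contains the proofs in full.

\section{Particle filters on separate segments}

We follow the setting and notation of \cite{CHJ}. The observations
$\bY_U=(Y_1,\ldots,Y_U)$ are fixed, and $U=MT$. Write $\bx_t=(x_1,\ldots,x_t)$
and, for $(m-1)T<t\le mT$, write $\bx_{m,t}=(x_{(m-1)T+1},\ldots,x_t)$. The
target density is
\[
p_\theta(\bx_U|\bY_U)=\lambda(\theta)^{-1}
\prod_{t=1}^U p_\theta(x_t|x_{t-1})g_\theta(Y_t|x_t),
\]
where $\lambda(\theta)$ is the likelihood and $p_\theta(x_1|x_0)$ is the initial
density. We are given importance densities $q_t(x_t|\bx_{t-1})$, positive
wherever $p_\theta(x_t|x_{t-1})$ is, and positive weight functions
$w_t(\bx_t)$. For $t$ in the $m$th segment, neither $q_t$ nor $w_t$ may depend
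on $\bx_{(m-1)T}$.

\subsection{Approach}

The filters PF$1,\ldots,$ PF$M$ are independent. Filter PF$m$ starts from $K$
empty paths and performs two steps for each $t=(m-1)T+1,\ldots,mT$.
\begin{enumerate}
\item \emph{Importance sampling.} Independently for $1\le k\le K$, append a draw
from $q_t(\cdot|\bX_{m,t-1}^k)$ to $\bX_{m,t-1}^k$, and call the result
$\wbX_{m,t}^k$.
\item \emph{Resampling.} Put $\bar w_t=K^{-1}\sum_{j=1}^K w_t(\wbX_{m,t}^j)$.
Draw $\bX_{m,t}^1,\ldots,\bX_{m,t}^K$ independently, choosing $\wbX_{m,t}^j$
with probability $w_t(\wbX_{m,t}^j)/(K\bar w_t)$.
\end{enumerate}

\subsection{Notations}

Let $E_K$ be expectation for the algorithm. Let $E_q$ be expectation when
$\bX_U$ has density $\prod_t q_t(x_t|\bx_{t-1})$; the $M$ segments of $\bX_U$ are
then independent. We often omit the arguments of functions under $E_q$. As in
\cite{CHJ}, we assume throughout that
\[
\eta_t:=E_q[w_1\cdots w_t]<\infty,\qquad 1\le t\le U,
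\]
and we put $\eta_0=1$. For $(m-1)T<t\le mT$ let
\[
h_t(\bx_t)=\frac{\eta_t}{w_1(\bx_1)\cdots w_t(\bx_t)},\qquad
h_{m,t}(\bx_{m,t})=\frac{h_t(\bx_t)}{h_{(m-1)T}(\bx_{(m-1)T})},
\]
with $h_0=h_{m,(m-1)T}=1$. Each $\bk=(k(1),\ldots,k(M))\in\{1,\ldots,K\}^M$
determines a joined path and a correction factor,
\[
\bX_U^{\bk}=(\bX_{1,T}^{k(1)},\ldots,\bX_{M,MT}^{k(M)}),\qquad
H_U^{\bk}=\frac{\bar w_1\cdots\bar w_U}{\eta_U}\,h_U(\bX_U^{\bk}).
\]
We write $\mu\varphi$ for the integral of $\varphi$ against a measure $\mu$, and
$\bi=\sqrt{-1}$. All limits are taken as $K\to\infty$.

\section{Estimation theory}

Let $\psi$ be a real function, integrable under $p_\theta(\cdot|\bY_U)$, and let
$\psi_U$ be its integral.

\subsection{Estimates}

Put $L(\bx_U)=p_\theta(\bx_U|\bY_U)/\prod_{t=1}^U q_t(x_t|\bx_{t-1})$, so that
$\psi_U=E_q[\psi L]$. The canonical and non-canonical estimators of \cite{CHJ}
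are, respectively,
\[
\wht\psi_U=K^{-M}\sum_{\bk}L(\bX_U^{\bk})\psi(\bX_U^{\bk})H_U^{\bk},
\qquad
\wtd\psi_U=\frac{\wht\psi_U}{K^{-M}\sum_{\bk}L(\bX_U^{\bk})H_U^{\bk}},
\]
with $0/0=0$. The first estimates the likelihood when
$\psi\equiv\lambda(\theta)$. The second can be computed for a given $\psi$
without knowing the likelihood.

\subsection{Unbiasedness and CLT in the canonical case}

The idea is easiest to see for $M=2$. If $\psi L$ is a function of the first
segment times a function of the second, then the double sum in $\wht\psi_U$
factorizes, and segmentation causes no difficulty. A general function can be
approximated by sums of such products. What is needed is that the error of
this approximation stay small after multiplication by $\sqrt K$, uniformly in
$K$. Now the conditional variance of each rescaled sampling error is at most a
product of two random factors, each of which has a known mean. The product
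may have infinite mean, but its square root is controlled by the
Cauchy--Schwarz inequality. We therefore bound first absolute moments instead
of variances.

For $(m-1)T<t\le mT$ let
\[
f_t(\bx_t)=E_q[\psi L\,|\,\bX_t=\bx_t],\qquad
f_{m,t}(\bx_{m,t})=E_q[f_t\,|\,\bX_{m,t}=\bx_{m,t}],
\]
with $f_0=f_{m,(m-1)T}=\psi_U$, and let
\begin{equation}\label{var}
\sigma_{2t-1}^2=E_q[(f_{m,t}^2-f_{m,t-1}^2)h_{m,t-1}],\qquad
\sigma_{2t}^2=E_q[(f_{m,t}h_{m,t}-f_0)^2/h_{m,t}].
\end{equation}

\begin{thm}\label{main}
We have $E_K\wht\psi_U=\psi_U$. Suppose in addition that
\begin{equation}\label{mom}
E_q[f_t^2(h_t+h_{t-1})]<\infty,\qquad 1\le t\le U.
\end{equation}
Then $\sigma^2:=\sum_{u=1}^{2U}\sigma_u^2$ is finite and
\begin{equation}\label{clt}
\sqrt K(\wht\psi_U-\psi_U)\Rightarrow N(0,\sigma^2).
\end{equation}
Moreover, for every $K$,
\begin{equation}\label{finite}
\sqrt K\,E_K|\wht\psi_U-\psi_U|\le
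\sum_{t=1}^U\big(E_q[f_t^2h_{t-1}]\big)^{1/2}
+\sum_{m=1}^M\big(E_q[f_{mT}^2h_{mT}]\big)^{1/2}.
\end{equation}
\end{thm}

The convergence \eqref{clt} under \eqref{mom} is Theorem 2 of \cite{CHJ}, and
unbiasedness is the conclusion of their Theorem 1. The bound \eqref{finite} is
a by-product of the present proof.

\begin{rmk}
Several parts of the argument have precedents. Unnormalized particle measures
and the telescoping of their error into local sampling errors come from Del
Moral \cite{Del04}, and \cite{CHJ} also starts from such an expansion.
Successive conditioning of characteristic functions is standard
\cite{Cho04,DM08}. For a single filter, Golowich et al.\
\cite[Proposition C.4]{Gol26} bound a total variation error by a sum of the
same form as \eqref{finite}, using the same martingale; this is the closest
precedent we know for Lemma~\ref{lem1}(b). Approximation by simple functions is
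used in \cite{Lin17} to prove consistency of products of particle
approximations. That only one-segment projections enter the variance is the
familiar behavior of U-statistics \cite{Hoe48,KCJ22}. Our contribution is to
use the first-moment bound, for joined paths, as a continuity estimate at the
scale of the CLT.
\end{rmk}

\subsection{CLT in the non-canonical case}

Let $\psi^c=\psi-\psi_U$, and define $f_t^c$, $f_{m,t}^c$ and $\sigma_c^2$ as
above with $\psi^c$ in place of $\psi$, so that $f_0^c=0$. The next statement is
Corollary 1 of \cite{CHJ}. We make explicit that the moment condition concerns
$\psi^c$, which is how it is used there.

\begin{cor}\label{cor}
If \eqref{mom} holds for $f_t^c$, then
$\sqrt K(\wtd\psi_U-\psi_U)\Rightarrow N(0,\sigma_c^2)$.
\end{cor}

\subsection{Example}

Under \eqref{mom}, $\wht\psi_U$ can have infinite variance for every $K$, so
\eqref{finite} has no mean-square analogue. Take $M=T=2$, i.i.d.\ latent
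states, observations independent of the states, and $q_t=p_\theta$. Then
$L\equiv1$. Choose $a\ge1$ with $\bar a:=E_qa(X_1)<\infty$ and
$E_qa^2(X_1)=\infty$, and choose $b$ with values $\pm1$ and mean zero. Let
\[
\psi(\bx_4)=a(x_1)b(x_3),\qquad w_2(\bx_2)=a(x_1),\qquad w_1=w_3=w_4=1.
\]
Here $f_1=f_2=0$, $f_3=f_4=\psi$ and $h_2=h_3=h_4=\bar a/a(x_1)$. Thus
\eqref{mom} holds, and $\sigma^2=3\bar a^2$. On the other hand
$\wht\psi_4=\bar w_2\bar b$, where $\bar b$ is the average of $b(x_3)$ over the
final paths of PF2. The two factors are independent, $\bar b$ is not almost
surely zero, and $E_K\bar w_2^2\ge K^{-2}E_qa^2(X_1)=\infty$. Hence
$E_K\wht\psi_4^{\,2}=\infty$.

The conditional second moments of the terms $d_1^{k\ell}$ in the proof of
\cite[Lemma 2]{CHJ} are also infinite in this example, for $G_3=f_3-f_2$. The
proof below covers such cases without separate treatment.

\section{Discussion}

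The proof does not need the filters to have the same size. Suppose that PF$m$
has $K_m$ particles, with $K_m/K\to c_m\in(0,\infty)$, and that $\wht\psi_U$
averages over all $K_1\cdots K_M$ joined paths. Lemmas \ref{lem1} and
\ref{lem2} hold unchanged with $K_m$ in place of $K$ for the generations of
PF$m$. The corresponding terms of \eqref{tele} acquire the factor
$(K/K_m)^{1/2}$, so \eqref{clt} holds with variance
\[
\sum_{m=1}^M c_m^{-1}\sum_{u=2(m-1)T+1}^{2mT}\sigma_u^2 .
\]
Applied to $\psi^c$, this is the formula behind the particle allocation
proposed in \cite[Section 3.3.3]{CHJ}. The in-sample variance estimator of that
section, and the expansion by ancestors introduced for it, are separate
results that we do not revisit.

\appendix

\section{Proofs}

Appendix A.1 arranges the $M$ filters as one sequence of conditionally i.i.d.\
samples and proves two lemmas about it. Appendix A.2 deduces the results of
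Section 3. Replacing $w_t$ by $w_t\eta_{t-1}/\eta_t$ changes neither the filters
nor $h_t$ nor $H_U^{\bk}$, so we assume that $\eta_t=1$ for all $t$.

\subsection{Bounds and asymptotics for the sampling errors}

\paragraph{Generations.}
Filter PF$m$ produces $T+1$ generations of paths, which we label as
\[
\xi_s^k=\wbX_{m,s}^k\quad\text{for } s=(m-1)T+1,\ldots,mT,\qquad
\xi_s^k=\bX_{m,mT}^k\quad\text{for } s=mT+\tfrac12 .
\]
Let $\mS$ be the set of all labels, $N=U+\frac12$ the last one, and $s'$ the
label preceding $s$, with $1'=0$. A half-integer label $s$ adds no coordinate
and no weight: we set $w_s=\bar w_s=1$, and $\bx_s$, $\bx_{m,s}$, $f_s$,
$f_{m,s}$, $h_s$ mean the same as at $s'$. Also $w_0=\bar w_0=1$, and
$h_{m,s'}=1$ when $s$ is the first label of PF$m$.

From now on $s$ is a label of PF$m$. We split a path as $\bx_s=(v,z)$, where
$v=\bx_{(m-1)T}$ holds the earlier segments and $z=\bx_{m,s}$ the current one.
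For $m=1$, $v$ is the empty path.

\paragraph{Limit measures.}
Define
\[
\mu_s\varphi=E_q[\varphi(\bX_s)/h_{s'}(\bX_{s'})],\qquad
R_s\varphi(\bx_{s'})=w_{s'}(\bx_{s'})\,E_q[\varphi(\bX_s)\,|\,\bX_{s'}=\bx_{s'}].
\]
The conditional expectation is integration against $q_s$ for integer $s$, and
the identity otherwise. With $\mu_0$ the unit mass at the empty path, we have
$\mu_s\varphi=\mu_{s'}R_s\varphi$. The parts $v$ and $z$ are independent under
$E_q$, and $h_{s'}=h_{(m-1)T}(v)h_{m,s'}(z)$. Hence
\[
\mu_s=\alpha_m\otimes\beta_s ,
\]
where $\alpha_m$ and $\beta_s$ are the probability measures with densities
$1/h_{(m-1)T}$ and $1/h_{m,s'}$ relative to the laws of $v$ and $z$ under $E_q$.
We write $\|\cdot\|_s$ for the norm of $L^2(\mu_s)$.

\paragraph{Particle measures.}
Let $\wht\alpha_m$ be the empirical distribution of the $K^{m-1}$ joined final
paths of the first $m-1$ filters. Put $\gamma_0=\mu_0$ and
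\[
\gamma_s\varphi=\frac{\Lambda_s}{K}\sum_{k=1}^K\wht\varphi(\xi_s^k),
\qquad\text{where}\quad
\Lambda_s=\prod_{t<s}\bar w_t,\quad
\wht\varphi(z)=\int\varphi(v,z)\,\wht\alpha_m(dv).
\]
Let $\cG_s$ be generated by the $\xi_r^k$ with $r\le s$, and let $\cG_0$ be
trivial. Then $\Lambda_s$ and $\wht\alpha_m$ are $\cG_{s'}$-measurable. Given
$\cG_{s'}$, the paths $\xi_s^1,\ldots,\xi_s^K$ are i.i.d., with a law that we
call $\nu_s$, and for $\varphi\ge0$,
\begin{equation}\label{step}
E_K(\gamma_s\varphi\,|\,\cG_{s'})=\Lambda_s\,\nu_s\wht\varphi=\gamma_{s'}R_s\varphi .
\end{equation}
Indeed, if $s$ is the first label of PF$m$, then $\nu_s$ has density $q_s$,
$w_{s'}=1$ and $\gamma_{s'}=\Lambda_s\wht\alpha_m$. Otherwise $\nu_s$ picks
$\xi_{s'}^j$ with probability $w_{s'}(\xi_{s'}^j)/(K\bar w_{s'})$ and, for
integer $s$, extends it by $q_s$. In that case \eqref{step} holds because
$\Lambda_s=\Lambda_{s'}\bar w_{s'}$ and neither $w_{s'}$ nor $q_s$ depends on $v$.

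The rescaled sampling error of generation $s$ is the linear functional
\begin{equation}\label{D}
D_s\varphi=\sqrt K(\gamma_s\varphi-\gamma_{s'}R_s\varphi)
=\frac{\Lambda_s}{\sqrt K}\sum_{k=1}^K
\big[\wht\varphi(\xi_s^k)-\nu_s\wht\varphi\big].
\end{equation}

\begin{lem}\label{lem1}
Let $s\in\mS$.

\smallskip
{\rm (a)} If $\varphi\in L^1(\mu_s)$, then $E_K\gamma_s\varphi=\mu_s\varphi$.

{\rm (b)} If $\varphi\in L^2(\mu_s)$, then $E_K|D_s\varphi|\le\|\varphi\|_s$ for
every $K$.

{\rm (c)} If $\varphi\in L^1(\mu_s)$, then
$E_K|\gamma_s\varphi-\mu_s\varphi|\to0$.
\end{lem}

\begin{proof}
(a) For $\varphi\ge0$, use \eqref{step}, $\mu_s=\mu_{s'}R_s$ and induction on
$s$. In general, take positive and negative parts. In particular, for
$\varphi\in L^1(\mu_s)$ the terms of \eqref{step} and \eqref{D} are almost surely
finite and are unaffected by changing $\varphi$ on a $\mu_s$-null set.

(b) Jensen's inequality gives $(\wht\varphi)^2\le\wht{\varphi^2}$. By conditional
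independence in \eqref{D}, and by \eqref{step},
\[
E_K[(D_s\varphi)^2\,|\,\cG_{s'}]=\Lambda_s^2\Var_{\nu_s}(\wht\varphi)
\le\Lambda_s^2\,\nu_s\wht{\varphi^2}
=\Lambda_s\cdot E_K[\gamma_s(\varphi^2)\,|\,\cG_{s'}].
\]
Take square roots and then expectations. The Cauchy--Schwarz inequality gives
\[
E_K|D_s\varphi|\le(E_K\Lambda_s)^{1/2}\,[E_K\gamma_s(\varphi^2)]^{1/2}.
\]
Since $\Lambda_s=\gamma_s1$, the right side equals $\|\varphi\|_s$ by (a).

(c) We use induction, starting from $\gamma_0=\mu_0$. If $\varphi$ is bounded,
then $R_s\varphi\in L^1(\mu_{s'})$, and
\[
\gamma_s\varphi-\mu_s\varphi=K^{-1/2}D_s\varphi+(\gamma_{s'}-\mu_{s'})R_s\varphi
\]
tends to zero in mean by (b) and the induction hypothesis. This extends to
$L^1(\mu_s)$, because bounded functions are dense and
$E_K|\gamma_s\varphi-\mu_s\varphi|\le2\mu_s|\varphi|$ by (a).
\end{proof}

\begin{lem}\label{lem2}
For $\varphi\in L^2(\mu_s)$, let $\bar\varphi(z)=\int\varphi(v,z)\,\alpha_m(dv)$
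and let $\tau_s(\varphi)$ be the standard deviation of $\bar\varphi$ under
$\beta_s$. Then $\tau_s(\varphi)\le\|\varphi\|_s$ and
\[
\Delta_{s,K}(\varphi):=
E_K\Big|E_K\big(e^{\bi D_s\varphi}\,\big|\,\cG_{s'}\big)
-e^{-\tau_s^2(\varphi)/2}\Big|\to0 .
\]
\end{lem}

\begin{proof}
The functional $\tau_s$ is a seminorm, and $\tau_s(\varphi)\le\|\varphi\|_s$ by
Jensen's inequality. The functions $e^{\bi x}$ and $e^{-x^2/2}$ are
$1$-Lipschitz, so Lemma~\ref{lem1}(b) gives
\[
|\Delta_{s,K}(\varphi)-\Delta_{s,K}(\varphi^*)|\le2\|\varphi-\varphi^*\|_s
\]
for all $\varphi,\varphi^*\in L^2(\mu_s)$ and all $K$. It is therefore enough to
treat a dense class of functions. Since $\mu_s$ is a product measure, we may
take $\varphi(v,z)=\sum_{j=1}^n a_j(v)b_j(z)$ with all $a_j$ and $b_j$ bounded.

By Lemma~\ref{lem1}(c) and \eqref{step}, for bounded functions $a(v)$ and $b(z)$,
\[
\Lambda_s=\gamma_s1\srp1,\qquad
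\wht\alpha_ma=\frac{\gamma_sa}{\Lambda_s}\srp\alpha_ma,\qquad
\nu_sb=\frac{\gamma_{s'}R_sb}{\Lambda_s}\srp\beta_sb .
\]
As $\wht\varphi=\sum_j(\wht\alpha_ma_j)b_j$ and
$\bar\varphi=\sum_j(\alpha_ma_j)b_j$, it follows that
\[
V_K:=\Lambda_s^2\Var_{\nu_s}(\wht\varphi)
=\Lambda_s^2\sum_{j,\ell=1}^n(\wht\alpha_ma_j)(\wht\alpha_ma_\ell)
\Cov_{\nu_s}(b_j,b_\ell)\srp\tau_s^2(\varphi).
\]
Given $\cG_{s'}$, \eqref{D} is a sum of $K$ centered i.i.d.\ terms, each with
variance $V_K/K$ and absolute value at most $C\Lambda_sK^{-1/2}$, where
$C=2\sup|\varphi|$. Taylor's formula gives
\[
E_K\big(e^{\bi D_s\varphi}\,\big|\,\cG_{s'}\big)
=\Big(1-\frac{V_K}{2K}+\rho_K\Big)^K,\qquad
|\rho_K|\le(C\Lambda_s)^3K^{-3/2}.
\]
This converges to $e^{-\tau_s^2(\varphi)/2}$ in probability. Its modulus is at
most one, so it also converges in mean.
\end{proof}

\subsection{Proofs of Theorem \ref{main} and Corollary \ref{cor}}

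\begin{proof}[Proof of Theorem \ref{main}]
Put $\varphi_0=\psi_U$ and $\varphi_s=f_sh_{s'}$ for $s\in\mS$. Then
$\mu_s|\varphi_s|=E_q|f_s|<\infty$, $\mu_s\varphi_s=\psi_U$ and
$\wht\psi_U=\gamma_N\varphi_N$, so unbiasedness follows from
Lemma~\ref{lem1}(a). The tower property gives
$R_s\varphi_s=w_{s'}h_{s'}f_{s'}=\varphi_{s'}$. Hence the errors \eqref{D}
telescope:
\begin{equation}\label{tele}
\sqrt K(\wht\psi_U-\psi_U)=\sum_{s\in\mS}D_s\varphi_s .
\end{equation}
The squared norm $\|\varphi_s\|_s^2=E_q[f_s^2h_{s'}]$ equals $E_q[f_t^2h_{t-1}]$
if $s$ is an integer $t$, and $E_q[f_{mT}^2h_{mT}]$ if $s=mT+\frac12$. It is
finite by \eqref{mom}, and Lemma~\ref{lem1}(b) yields \eqref{finite}.

Write $\tau_s=\tau_s(\varphi_s)<\infty$ and $S_s=\sum_{r\le s}D_r\varphi_r$, with
$S_0=0$. Since $S_{s'}$ is $\cG_{s'}$-measurable, Lemma~\ref{lem2} gives, for
each real $\omega$,
\[
\big|E_Ke^{\bi\omega S_s}-e^{-\omega^2\tau_s^2/2}E_Ke^{\bi\omega S_{s'}}\big|
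\le\Delta_{s,K}(\omega\varphi_s)\to0 .
\]
By induction on $s$ and L\'evy's continuity theorem,
$S_N\Rightarrow N(0,\sum_s\tau_s^2)$.

It remains to compare $\sum_s\tau_s^2$ with \eqref{var}. Integration against
$\alpha_m$ cancels the factor $h_{(m-1)T}$ of $\varphi_s$, so
$\bar\varphi_s=f_{m,s}h_{m,s'}$ and
\[
\tau_s^2=E_q[f_{m,s}^2h_{m,s'}]-f_0^2 .
\]
These numbers are finite. By Jensen's inequality,
$E_q[f_{m,t}^2h_{m,t}]\le E_q[f_{m,t+1}^2h_{m,t}]$ for $(m-1)T<t<mT$, so the
expectations in \eqref{var} may be expanded term by term. Using
$E_qf_{m,t}=f_0$ and $E_q[1/h_{m,t}]=1$, we get
$\sigma_{2t}^2=E_q[f_{m,t}^2h_{m,t}]-f_0^2$, and therefore
\[
\tau_s^2=
\begin{cases}
\sigma_{2s-1}^2, & s=(m-1)T+1,\\
\sigma_{2s-2}^2+\sigma_{2s-1}^2, & s=(m-1)T+2,\ldots,mT,\\
\sigma_{2mT}^2, & s=mT+\frac12 .
\end{cases}
\]
Each $\sigma_u^2$ occurs exactly once. Thus $\sigma^2=\sum_s\tau_s^2<\infty$, and
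\eqref{clt} follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The denominator of $\wtd\psi_U$ is $\gamma_N(Lh_U)$, which tends to $E_qL=1$ in
probability by Lemma~\ref{lem1}(c). When it is nonzero,
$\wtd\psi_U-\psi_U=\wht\psi_U^{\,c}/\gamma_N(Lh_U)$, where $\wht\psi_U^{\,c}$ is
the canonical estimator for $\psi^c$. Theorem~\ref{main} applied to $\psi^c$ and
Slutsky's lemma finish the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CHJ}
\textsc{Chan}, H.~P., \textsc{Heng}, C.~W. \& \textsc{Jasra}, A. (2014).
Theory of parallel particle filters for hidden Markov models. arXiv:1409.4160.
Published as: Theory of segmented particle filters,
\emph{Adv. Appl. Probab.} \textbf{48} (2016), 69--87.
Our numbering and comments refer to the arXiv version.

\bibitem{CL13}
\textsc{Chan}, H.~P. \& \textsc{Lai}, T.~L. (2013).
A general theory of particle filters in hidden Markov models and some
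applications. \emph{Ann. Statist.} \textbf{41}, 2877--2904.

\bibitem{Cho04}
\textsc{Chopin}, N. (2004).
Central limit theorem for sequential Monte Carlo methods and its application to
Bayesian inference. \emph{Ann. Statist.} \textbf{32}, 2385--2411.

\bibitem{CCS22}
\textsc{Corenflos}, A., \textsc{Chopin}, N. \& \textsc{S\"arkk\"a}, S. (2022).
De-Sequentialized Monte Carlo: a parallel-in-time particle smoother.
arXiv:2202.02264.

\bibitem{Del04}
\textsc{Del Moral}, P. (2004).
\emph{Feynman--Kac Formulae: Genealogical and Interacting Particle Systems with
Applications}. Springer, New York.

\bibitem{DM08}
\textsc{Douc}, R. \& \textsc{Moulines}, E. (2008).
Limit theorems for weighted samples with applications to sequential Monte Carlo
methods. \emph{Ann. Statist.} \textbf{36}, 2344--2376.

\bibitem{Gol26}
\textsc{Golowich}, N., \textsc{Chen}, F., \textsc{Rohatgi}, D.,
\textsc{Singhal}, R., \textsc{Domingo-Enrich}, C., \textsc{Foster}, D.~J. \&
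\textsc{Krishnamurthy}, A. (2026).
Reject, resample, repeat: understanding parallel reasoning in language model
inference. arXiv:2603.07887.

\bibitem{GSS93}
\textsc{Gordon}, N.~J., \textsc{Salmond}, D.~J. \& \textsc{Smith}, A.~F.~M. (1993).
Novel approach to nonlinear/non-Gaussian Bayesian state estimation.
\emph{IEE Proc. F} \textbf{140}, 107--113.

\bibitem{Hoe48}
\textsc{Hoeffding}, W. (1948).
A class of statistics with asymptotically normal distribution.
\emph{Ann. Math. Statist.} \textbf{19}, 293--325.

\bibitem{KCJ22}
\textsc{Kuntz}, J., \textsc{Crucinio}, F.~R. \& \textsc{Johansen}, A.~M. (2022).
Product-form estimators: exploiting independence to scale up Monte Carlo.
\emph{Stat. Comput.} \textbf{32}. arXiv:2102.11575.

\bibitem{KCJ24}
\textsc{Kuntz}, J., \textsc{Crucinio}, F.~R. \& \textsc{Johansen}, A.~M. (2024).
The divide-and-conquer sequential Monte Carlo algorithm: theoretical properties
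and limit theorems. \emph{Ann. Appl. Probab.} \textbf{34}(1B). arXiv:2110.15782.

\bibitem{Lin17}
\textsc{Lindsten}, F., \textsc{Johansen}, A.~M., \textsc{Naesseth}, C.~A.,
\textsc{Kirkpatrick}, B., \textsc{Sch\"on}, T.~B., \textsc{Aston}, J. \&
\textsc{Bouchard-C\^ot\'e}, A. (2017).
Divide-and-conquer with sequential Monte Carlo.
\emph{J. Comput. Graph. Statist.} \textbf{26}, 445--458. arXiv:1406.4993.

\end{thebibliography}

\end{document}
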